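\documentclass[prd,aps,nofootinbib,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[breaklinks]{hyperref}

\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cc}{\mathrm{c.c.}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Linear stability of rotating nonbidiagonal black holes in massive gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study linear perturbations of the nonbidiagonal Kerr solution of massive (bi)gravity at any subextremal spin. In the absence of incoming radiation, we prove that the perturbations modulo gauge are in one-to-one correspondence with solutions of the Teukolsky equation of general relativity, one for each dynamical metric. Hence the quasinormal spectrum is that of Kerr black holes, and there is no superradiant instability, as conjectured by Babichev, Brito and Pani. We then go beyond the mode analysis and show that every smooth perturbation with compactly supported initial data decays, at least as fast as $t^{-7}$ at fixed radius. This is new also for the static solution. Some restriction on the data is necessary, because the two geometries of bigravity can be boosted relative to each other, in which case they drift apart linearly in time.
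\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Astrophysical black holes rotate, so any alternative to general relativity (GR) has to admit spinning black holes that survive small disturbances. This is a demanding test for a theory with a massive boson, since the mass usually confines superradiant waves near the horizon and makes them grow. Here we apply the test to ghost-free massive gravity, with one dynamical metric~\cite{dRGT} or two~\cite{HR}.

The black holes of this theory fall into two branches (see Ref.~\cite{Review} for a review). When the two metrics are proportional, the Schwarzschild solution has a radial instability for a light graviton~\cite{BF13,BCP}, and the Kerr solution has a superradiant one~\cite{BCP,DiasSantos}. The nonbidiagonal branch behaves differently. Its static solution has no unstable radial mode~\cite{BF14}, and Babichev, Brito and Pani~\cite{BBP} proved that all its quasinormal modes (QNMs) are those of a Schwarzschild black hole in GR. Brizuela, de Cesare and Soler Oficial later derived the perturbation equations for general spherically symmetric backgrounds~\cite{Brizuela24}. They found that dipolar waves are superluminal on the other static nonbidiagonal backgrounds, in which the two time coordinates are normalized differently~\cite{Brizuela25}. A special choice of couplings, for which the mass term drops out of the linearized equations, was studied in Refs.~\cite{Kodama,Kobayashi}.

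All these analyses of the nonbidiagonal branch use spherical symmetry. A rotating solution was found by Babichev and Fabbri~\cite{BFKerr} (see also Ref.~\cite{Ayon}). Reference~\cite{BBP} conjectured that it has the QNMs of a Kerr black hole and no superradiant instability, and stressed that mode stability is weaker than stability for general initial data. To our knowledge both conjectures have remained open, and no decay result has been published even for the static solution.

Our main result is an exact reduction of the perturbations of the rotating solution to the Teukolsky equation of GR. It holds at every subextremal spin and has two consequences.
\begin{enumerate}
\item The QNM spectrum is the union of the GR spectra of the dynamical metrics. There are no growing modes and no long-lived bound states (Sec.~\ref{sec:QNM}).
\item In a gauge common to both metrics, every smooth perturbation with compactly supported initial data decays. The decay is uniform from the horizon to null infinity, and is $O(t^{-7})$ at fixed radius (Sec.~\ref{sec:time}).
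\end{enumerate}
The new ingredient is the structure of the mass term on the rotating background. We find it in closed form, solve its Bianchi constraint exactly, and show that one diffeomorphism puts both metrics in a radiation gauge. The remaining tools come from GR. We use Hertz potentials~\cite{Chrzanowski,Kegeles,Wald} and the method of radial transport equations~\cite{Price,GHZ,HT}, together with the mode stability~\cite{Whiting,AMPW,TdC} and the decay~\cite{Millet} of solutions of the Teukolsky equation. For the linear stability of Kerr in GR itself, see Refs.~\cite{ABBM,HHV}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Setup}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We normalize the Lagrangian as in Ref.~\cite{BBP},
\begin{equation}
L=m_g^2\sqrt{-g}\,R_g+m_f^2\sqrt{-f}\,R_f-2m_v^4\sqrt{-g}\sum_{n=0}^4\beta_n e_n(\gamma)\,,\qquad \gamma=\sqrt{g^{-1}f}\,,
\end{equation}
where $e_n$ are the elementary symmetric polynomials of the eigenvalues. The field equations are
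\begin{equation}
G^\mu{}_\nu+\frac{m_v^4}{m_g^2}T^\mu{}_\nu=0\,,\qquad
\mathcal{G}^\mu{}_\nu+\frac{m_v^4}{m_f^2}\mathcal{T}^\mu{}_\nu=0\,,
\label{eq:field}
\end{equation}
with $G$ and $\mathcal G$ the Einstein tensors of $g$ and $f$. In matrix notation,
\begin{equation}
T=\sum_{n=0}^3\beta_nP_n(\gamma)\,,\qquad
\mathcal{T}=\sum_{n=0}^3\beta_{4-n}P_n(\gamma^{-1})\,,\qquad
P_n(X):=\sum_{j=0}^n(-X)^{n-j}e_j(X)\,.
\end{equation}
In the theory with one dynamical metric, $f$ is fixed and the second of Eqs.~\eqref{eq:field} is absent.

If $X$ is diagonal, each diagonal entry of $P_n(X)$ is the $n$th elementary symmetric polynomial of the other three eigenvalues. Writing $\gamma=C(1+X)$ with a constant $C>0$, we therefore have the polynomial identity
\begin{equation}
T=b_0+b_1P_1(X)+b_2P_2(X)+b_3P_3(X)\,,
\label{eq:Texp}
\end{equation}
where
\begin{equation}
\begin{aligned}
b_0&=\beta_0+3C\beta_1+3C^2\beta_2+C^3\beta_3\,,&\qquad b_2&=C^2(\beta_2+C\beta_3)\,,\\
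b_1&=C(\beta_1+2C\beta_2+C^2\beta_3)\,,& b_3&=C^3\beta_3\,.
\end{aligned}
\end{equation}
The tensor $\mathcal T$ has the same expansion in $\tilde X=(1+X)^{-1}-1$. Its coefficients $\tilde b_n$ follow from $\beta_n\to\beta_{4-n}$ and $C\to1/C$, which gives $\tilde b_1=b_1/C^4$ and $\tilde b_2=(b_1-b_2)/C^4$.

\subsection{Nonbidiagonal rotating solutions}

In ingoing coordinates $(v,r,\theta,\varphi)$ the Kerr metric of mass $M$ is
\begin{equation}
g_M=-\Big(1-\frac{2Mr}{\Sigma}\Big)\sigma^2+2\sigma\,(dr-a\sin^2\theta\,d\varphi)+\Sigma\,d\Omega^2\,,\qquad
\sigma:=dv-a\sin^2\theta\,d\varphi\,.
\label{eq:kerr}
\end{equation}
We use the abbreviations
\begin{equation}
y=a\cos\theta\,,\qquad \zeta=r+iy\,,\qquad \Sigma=\zeta\bar\zeta\,,\qquad \Delta=r^2-2Mr+a^2\,,
\end{equation}
and denote the roots of $\Delta$ by $r_\pm$. The vector $\ell=\partial_r$ is tangent to the ingoing principal null rays, and $\ell_\mu dx^\mu=\sigma$. The metric has the Kerr-Schild form $g_M=\eta+(2Mr/\Sigma)\sigma^2$, where the flat metric $\eta$ has inertial time $t=v-r$.

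The solution of Ref.~\cite{BFKerr} is
\begin{equation}
g=g_{M_g}\,,\qquad f=C^2\hat f\,,\qquad \hat f=g_{M_f}\,,\qquad M_g\neq M_f\,.
\label{eq:bg}
\end{equation}
As for any Kerr-Schild pair~\cite{Baccetti,Ayon}, the square root is $\gamma=C(1+N)$, with
\begin{equation}
N^\mu{}_\nu=\Phi\,\ell^\mu\ell_\nu\,,\qquad \Phi=\frac{(M_f-M_g)r}{\Sigma}\,,\qquad N^2=0\,.
\end{equation}
Since $P_1(N)=-N$ and $P_2(N)=P_3(N)=0$, the field equations hold when $b_0=\tilde b_0=b_1=0$. For $a=0$ this is the background of Ref.~\cite{BBP}.

We assume $b_2\neq0$, for otherwise the linearized mass term vanishes identically. We take $|a|<M_g,M_f$ and work in the region $r>r_0:=\min(M_g,M_f)$. It contains both event horizons and neither inner horizon. If $f$ is fixed, the condition on $\tilde b_0$ is dropped, any $M_f\neq M_g$ is allowed, including the flat case $M_f=0$, and we set $r_0=M_g$.

All calculations are done in the frame $(\partial_v,\ell,E,\bar E)$, where\footnote{Components involving $E$ are spin-weighted functions, and their smoothness on the axis is understood in that sense. Radial integrations act pointwise on the sphere and preserve it.}
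\begin{equation}
E=\partial_\theta+\frac{i}{\sin\theta}\partial_\varphi+ia\sin\theta\,\partial_v\,.
\end{equation}
The only nonzero commutator is
\begin{equation}
[E,\bar E]=\cot\theta\,(E-\bar E)-4iy\,\partial_v\,.
\label{eq:comm}
\end{equation}
We write $h_{\ell E}=h(\ell,E)$, $h_{vE}=h(\partial_v,E)$, and so on. For the metric~\eqref{eq:kerr},
\begin{equation}
g_{\ell\ell}=g_{\ell E}=g_{EE}=0\,,\qquad g_{\ell v}=1\,,\qquad g_{E\bar E}=2\Sigma\,,\qquad g_{vE}=-ia\sin\theta\,,
\label{eq:products}
\end{equation}
and $\sqrt{-g}=\Sigma\sin\theta$. The mass appears only in $g_{vv}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Gravitational perturbations of the rotating solution}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We perturb $g\to g+h^{(g)}$ and $\hat f\to\hat f+h^{(f)}$, and set $h^{(-)}=h^{(f)}-h^{(g)}$. The perturbations are real.

\subsection{The mass term}

Let $Z=\delta X$, and let square brackets denote the trace. The matrix $P_3(X)$ is the adjugate of $X$. Its first derivatives are $2\times2$ minors, which vanish at the rank-one matrix $N$. Thus only $P_2(X)=X^2-[X]X+e_2(X)$ contributes to the variation of Eq.~\eqref{eq:Texp}:
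\begin{equation}
\delta T=b_2\,\Lambda(Z)\,,\qquad \Lambda(Z):=NZ+ZN-[Z]N-[NZ]\,.
\end{equation}
Because $N$ has rank one, $NYN=[NY]N$ for every matrix $Y$. Together with $N^2=0$ this gives
\begin{equation}
\Lambda(NY)=\Lambda(YN)=0\,.
\label{eq:kill}
\end{equation}
The variation of $(1+X)^2=g^{-1}\hat f$ is
\begin{equation}
2Z+NZ+ZN=g^{-1}h^{(-)}-2g^{-1}h^{(g)}N\,.
\end{equation}
Applying $\Lambda$ and using Eq.~\eqref{eq:kill}, we get $2\Lambda(Z)=\Lambda(g^{-1}h^{(-)})$. Hence
\begin{equation}
\delta T^{\mu\nu}=\tfrac12\,b_2\Phi\,\cM[h^{(-)}]^{\mu\nu}\,,\qquad
\cM[h]^{\mu\nu}:=2\ell^{(\mu}h^{\nu)}{}_\alpha\ell^\alpha-h^\alpha{}_\alpha\,\ell^\mu\ell^\nu-h_{\ell\ell}\,g^{\mu\nu}\,.
\label{eq:mass}
\end{equation}
Expanding in a null tetrad that contains $\ell$ and $E/\sqrt{2\Sigma}$, one finds
\begin{equation}
\Sigma\,\cM[h]^{\mu\nu}=-h_{E\bar E}\,\ell^\mu\ell^\nu+h_{\ell\bar E}\,\ell^{(\mu}E^{\nu)}+h_{\ell E}\,\ell^{(\mu}\bar E^{\nu)}-h_{\ell\ell}\,E^{(\mu}\bar E^{\nu)}\,.
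\label{eq:Mframe}
\end{equation}
In particular,
\begin{equation}
\cM[h]=0\quad\Longleftrightarrow\quad h_{\ell\ell}=h_{\ell E}=h_{E\bar E}=0\,.
\label{eq:kernel}
\end{equation}
Moreover $\delta T^{\mu\nu}\ell_\nu=0$, so the indices of $\delta T$ can be moved with either $g$ or $\hat f$.

In the $f$ sector, $\tilde X=-N$ on the background and $\delta\tilde X=-(1-N)Z(1-N)$. Equation~\eqref{eq:kill} then gives $\delta\mathcal T^\mu{}_\nu=\tilde b_2\Lambda(Z)^\mu{}_\nu=-C^{-4}\delta T^\mu{}_\nu$. The linearized field equations are therefore
\begin{equation}
\cE_g\,h^{(g)}=-\frac{m_v^4}{m_g^2}\,\delta T\,,\qquad
\cE_f\,h^{(f)}=\frac{m_v^4}{C^2m_f^2}\,\delta T\,,
\label{eq:lin}
\end{equation}
where $\cE_g$ and $\cE_f$ are the linearized Einstein operators of $g$ and $\hat f$.

\subsection{Gauge transformations and the Bianchi constraint}

Write a real vector field as $\xi=A\,\partial_v+BE+\bar B\bar E+\chi\,\ell$. We evaluate
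$(\Lie_\xi g)(Y,Y')=\xi\big(g(Y,Y')\big)+g([Y,\xi],Y')+g(Y,[Y',\xi])$
with Eqs.~\eqref{eq:comm} and~\eqref{eq:products}, and obtain
\begin{subequations}\label{eq:gauge}
\begin{align}
(\Lie_\xi g)_{\ell\ell}&=2\,\partial_rA\,,\\
(\Lie_\xi g)_{\ell E}&=2\bar\zeta^2\,\partial_r\big(\zeta\bar B/\bar\zeta\big)+(E-ia\sin\theta\,\partial_r)A\,,\\
(\Lie_\xi g)_{E\bar E}&=4r\chi+2\re\big[2\Sigma\,(E+\cot\theta)B+ia\sin\theta\,EA\big]\,.
\end{align}
\end{subequations}
This system is triangular. Given the left-hand sides, $A$ and then $B$ follow by radial integration, and $\chi$ follows algebraically. It also does not contain the mass, so
\begin{equation}
\cM[\Lie_\xi g]=\cM[\Lie_\xi\hat f]\,.
\label{eq:same}
\end{equation}

By Eq.~\eqref{eq:Mframe} the mass term has the form
\begin{equation}
\delta T^{\mu\nu}=\varrho\,\ell^\mu\ell^\nu+2Q\,\ell^{(\mu}E^{\nu)}+2\bar Q\,\ell^{(\mu}\bar E^{\nu)}+2p\,E^{(\mu}\bar E^{\nu)}\,.
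\label{eq:Tform}
\end{equation}
The Bianchi identity requires $\nabla_\mu\delta T^{\mu\nu}=0$. Equivalently, $\int\delta T^{\mu\nu}(\Lie_\xi g)_{\mu\nu}\,\Sigma\sin\theta\,d^4x=0$ for every compactly supported $\xi$. We insert Eqs.~\eqref{eq:gauge}, integrate by parts, and vary $\chi$, $\bar B$ and $A$ in turn. The result is
\begin{subequations}\label{eq:bianchi}
\begin{align}
p&=0\,,\\
\partial_r\big(\Sigma\bar\zeta^2Q\big)&=0\,,\\
\partial_r(\Sigma\varrho)+2\re\big[(E+\cot\theta-ia\sin\theta\,\partial_r)(\Sigma Q)\big]&=0\,.
\end{align}
\end{subequations}
The $f$ sector gives the same equations. Since $(E-ia\sin\theta\,\partial_r)\bar\zeta=0$, their general solution is
\begin{equation}
p=0\,,\qquad Q=\frac{q}{\zeta\bar\zeta^3}\,,\qquad
\varrho=\frac1\Sigma\Big(\varrho_0+2\re\frac{(E+\cot\theta)q}{\bar\zeta}\Big)\,,
\label{eq:Tsol}
\end{equation}
where $\varrho_0$ (real) and $q$ (complex) are arbitrary functions of $(v,\theta,\varphi)$. Thus the mass term is carried inward along the principal null rays without scattering, at any spin. For $a=0$, Eq.~\eqref{eq:Tsol} reproduces the radial profiles found multipole by multipole in Ref.~\cite{BBP}.

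\subsection{Reduction to the Teukolsky equation}\label{sec:red}

The same argument will serve for modes and for the initial-value problem, so we state the boundary condition abstractly. We call a vector space $\cF$ of smooth fields \emph{admissible} if
\begin{enumerate}
\item[(a)] it is closed under complex conjugation, under differentiation, and under multiplication by smooth functions of the angles and by integer powers of $r$, $\zeta$ and $\bar\zeta$;
\item[(b)] the map $\partial_r:\cF\to\cF$ is bijective.
\end{enumerate}
A tensor belongs to $\cF$ if its frame components do. The injectivity in (b) excludes fields that are constant along the ingoing rays, and so expresses the absence of incoming radiation.

Let $\cO_s$ be the Teukolsky operator of spin weight $s$, and let $\cH$ be the operator that produces a metric perturbation from a Hertz potential. Both are given in Appendix~\ref{app:teuk}. We now prove the following reduction.

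\medskip
\emph{Let $\cF$ be admissible. Every solution of Eqs.~\eqref{eq:lin} in $\cF$ is brought, by a unique common gauge transformation $\xi\in\cF$, to the form}
\begin{equation}
h^{(g)}=\cH\Psi_g+\cc\,,\qquad h^{(f)}=\cH\Psi_f+\cc\,,
\label{eq:hertz}
\end{equation}
\emph{where the potentials $\Psi_g,\Psi_f\in\cF$ are unique and satisfy}
\begin{equation}
\cO_2\big|_{M=M_g}\Psi_g=0\,,\qquad \cO_2\big|_{M=M_f}\Psi_f=0\,.
\label{eq:two}
\end{equation}
\emph{Conversely, every pair of solutions of Eqs.~\eqref{eq:two} gives a solution of Eqs.~\eqref{eq:lin}. If $f$ is fixed, the same holds with $\Psi_f=0$ and $\xi=0$.}
\medskip

First, $Q$ and $\varrho$ belong to $\cF$. By Eqs.~\eqref{eq:bianchi} and property (b), $Q=0$ and then $\varrho=0$. So $\delta T=0$, and since $b_2\Phi$ vanishes nowhere,
\begin{equation}
\cE_g\,h^{(g)}=0\,,\qquad \cE_f\,h^{(f)}=0\,,\qquad \cM[h^{(f)}]=\cM[h^{(g)}]\,.
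\label{eq:vac}
\end{equation}

Second, Eqs.~\eqref{eq:gauge} and property (b) give a unique $\xi\in\cF$ with $\cM[\Lie_\xi g]=\cM[h^{(g)}]$. We subtract $(\Lie_\xi g,\Lie_\xi\hat f)$ from the solution. By Eqs.~\eqref{eq:same} and~\eqref{eq:vac}, \emph{both} perturbations then satisfy $\cM[h]=0$. If $f$ is fixed, Eq.~\eqref{eq:vac} gives $\cM[h^{(g)}]=0$ directly.

Third, let $h\in\cF$ be either perturbation, so that $\cE h=0$ and $\cM[h]=0$. What remains is a problem in GR, which we treat by the method of Ref.~\cite{GHZ}. The components of $h$ that may be nonzero are $h_{\ell v}$, $h_{EE}$, $h_{vE}$, $h_{vv}$ and their conjugates. In Appendix~\ref{app:ricci} we show that the linearized Ricci tensor of any perturbation with $\cM[h]=0$ obeys
\begin{subequations}\label{eq:hier}
\begin{align}
\delta R_{\ell\ell}&=\frac2r\,\partial_r\Big(\frac{r^2h_{\ell v}}{\Sigma}\Big)\,,\label{eq:h1}\\
\delta R_{\ell E}&=\frac{\bar\zeta^2}{2r}\,\partial_r\Big[\frac{r^2}{\Sigma^2}\,\partial_r\Big(\frac{\zeta^2h_{vE}}{r}\Big)\Big]
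&&\text{if } h_{\ell v}=h_{EE}=0\,,\label{eq:h2}\\
\delta R_{\ell v}&=\frac1{2r}\,\partial_r\Big[\frac{r^2}{\Sigma}\,\partial_r\Big(\frac{\Sigma h_{vv}}{r}\Big)\Big]
&&\text{if } h_{\ell v}=h_{EE}=h_{vE}=0\,.\label{eq:h3}
\end{align}
\end{subequations}
Each operator on the right is a product of radial derivatives and invertible multipliers, so it is bijective on $\cF$. In particular, Eq.~\eqref{eq:h1} gives $h_{\ell v}=0$.

We also need Wald's identity~\cite{Wald}, which holds for arbitrary $\Psi$:
\begin{equation}
\cE\,\cH\Psi=\cU\psi\,,\qquad \psi:=\Sigma^{-1}\cO_2\Psi\,.
\label{eq:wald}
\end{equation}
As recalled in Appendix~\ref{app:teuk}, both $\cH\Psi$ and $\cU\psi$ are linear combinations of $\ell_\mu\ell_\nu$, $\ell_{(\mu}\bar E_{\nu)}$ and $\bar E_\mu\bar E_\nu$. They are therefore traceless, annihilate $\ell$, and lie in the kernel of $\cM$. Their $EE$ components are
\begin{equation}
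(\cH\Psi)_{EE}=-2\bar\zeta\,\partial_r\big[\bar\zeta^4\,\partial_r(\bar\zeta^{-3}\Psi)\big]\,,\qquad
(\cU\psi)_{EE}=c\,\bar\zeta\,\partial_r^2(\bar\zeta\psi)\,,
\label{eq:EE}
\end{equation}
with a constant $c\neq0$. Their complex conjugates have no $EE$ component.

By (b) there is a unique $\Psi\in\cF$ with $(\cH\Psi)_{EE}=h_{EE}$. The remainder $h'=h-(\cH\Psi+\cc)$ has only the components $h'_{vE}$, $h'_{v\bar E}$ and $h'_{vv}$, and it satisfies
\begin{equation}
\cE h'=-(\cU\psi+\cc)\,.
\label{eq:rem}
\end{equation}
The right-hand side is traceless and annihilates $\ell$, so the linearized Ricci tensor of $h'$ annihilates $\ell$. Equation~\eqref{eq:h2} gives $h'_{vE}=0$, and then Eq.~\eqref{eq:h3} gives $h'_{vv}=0$. Thus $h'=0$. The $EE$ component of Eq.~\eqref{eq:rem} now reads $\partial_r^2(\bar\zeta\psi)=0$, whence $\psi=0$. This proves Eqs.~\eqref{eq:hertz} and~\eqref{eq:two}.

For the converse, the perturbations~\eqref{eq:hertz} have $\delta T=0$ by Eq.~\eqref{eq:kernel}, and they solve the vacuum equations by Eq.~\eqref{eq:wald}. This completes the proof.

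The second and third steps apply equally to a single metric in GR. Hence, in any admissible space, the solutions of bigravity modulo gauge form the direct sum of the GR solutions modulo gauge on $g$ and on $\hat f$. A nonzero potential is never pure gauge, even for $\xi\notin\cF$. Indeed, the gauge-invariant Weyl scalar along $\ell$ is a nonzero multiple of $\partial_r^4\bar\Psi$~\cite{Kegeles,GHZ}, which cannot vanish identically by (b).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Equivalence of the QNMs to those of Kerr black holes in GR}\label{sec:QNM}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now prove the two conjectures of Ref.~\cite{BBP}. A mode is a field of the form $e^{-i\omega v}u(r,\theta,\varphi)$ that is smooth for $r>r_0$. Smoothness across the future horizons is the ingoing boundary condition.\footnote{This agrees with the usual Frobenius condition, except possibly at the isolated frequencies where the two horizon exponents differ by an integer. There we take smoothness as the definition, in GR as well as in massive gravity.} At infinity we must not presuppose the dispersion relation of GR, so we consider two conditions.
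\begin{enumerate}
\item[(I)] The mode is \emph{confined} if $u$ and all its derivatives decrease faster than any power as $r\to+\infty$.
\item[(II)] For $\re\omega\neq0$, the mode is \emph{outgoing} if $u$ extends holomorphically in $r$ to a half-plane $\re r>R$, and $u$ and all its derivatives decrease faster than any power as $\im r\to\pm\infty$, locally uniformly in $\re r$. The sign is that of $\re\omega$.
\end{enumerate}
For a metric perturbation these conditions need only hold in some gauge. A wave $e^{-i\omega t+ikr}$ has $u\sim e^{i(\omega+k)r}$, up to powers of $r$. Condition (I) therefore covers every growing mode that is polynomially bounded, with its derivatives, at fixed $t$. It also covers bound states and long-lived quasi-bound states, for which $\im k>|\im\omega|$. Condition (II) is the standard definition of QNMs by analytic continuation. It allows any $k$ whose real part has the sign of $\re\omega$, such as the massive relation $k=\sqrt{\omega^2-\mu^2}$. As usual, we leave out the branch cut along the negative imaginary axis of $\omega$.

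Our result is the following.

\medskip
\emph{For $|a|<M_g,M_f$, every confined mode is pure gauge. An outgoing mode that is not pure gauge exists if and only if $\omega$ is a gravitational quasinormal frequency of the Kerr black hole $(M_g,a)$ or $(M_f,a)$ in GR, and the numbers of independent modes add. All these frequencies have $\im\omega<0$. If $f$ is fixed, only the spectrum of $(M_g,a)$ occurs.}
\medskip

Fix $\omega$ and one of the two conditions. Let $\cF$ consist of the sums of a mode of frequency $\omega$ and a mode of frequency $-\bar\omega$ that obey this condition. Property (a) is clear. For (b), an $r$-independent $u$ that decays must vanish, and an antiderivative is obtained by integrating from $+\infty$ in case (I) and from $\pm i\infty$ in case (II). So $\cF$ is admissible. By Sec.~\ref{sec:red}, the modes modulo gauge are the direct sum of those of the two GR problems. It remains to determine when $\cO_2\Psi=0$ has a nonzero solution in $\cF$.

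The operator $\cO_2$ is invariant under complex conjugation combined with $\theta\to\pi-\theta$, so we may take $\Psi\propto e^{-i\omega v+im\varphi}$. We may also take $\Psi$ to be separated. To see this, note that at fixed $(\omega,m)$ the angular operator $\cA_2$ of Eq.~\eqref{eq:ang} is a bounded perturbation of the spin-weighted Laplacian, whose eigenvalues are simple and have gaps tending to infinity. The spectral projections of such an operator have finite rank and are complete (Ref.~\cite{Kato}, Theorem V.4.15a). They commute with $\cO_2$ and preserve the boundary conditions. Hence the projection of $\Psi$ at some eigenvalue $\lambda$ is nonzero, and a suitable power of $\cA_2-\lambda$ turns it into a nonzero separated solution.

For $\omega\neq0$ the radial equation has solutions behaving at infinity as
\begin{equation}
r^3\qquad\text{and}\qquad r^{-1+4iM\omega}e^{2i\omega r}\,.
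\label{eq:asym}
\end{equation}
The second is the outgoing one. It is the unique solution that decays in the directions $0<\arg(\omega r)<\pi$, and its asymptotic form holds for $-\pi<\arg(\omega r)<2\pi$~\cite{Olver}. Condition (II) selects exactly this solution, so it defines the usual Kerr QNMs. Condition (I) selects the same solution when $\im\omega>0$. When $\im\omega\le0$ it admits none, by Eq.~\eqref{eq:asym} for $\omega\neq0$ and because infinity is a regular singular point for $\omega=0$.

Finally, suppose that an outgoing separated solution $\Psi\neq0$ exists with $\im\omega\geq0$ and $\omega\neq0$. By Eq.~\eqref{eq:TS} and property (b), $\partial_r^4\bar\Psi$ is a nonzero outgoing separated solution with $s=-2$. Its frequency $\omega'=-\bar\omega$ has the same imaginary part, and its azimuthal number is $m'=-m$. The exponents of its radial equation at $r_+$ are
\begin{equation}
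0\qquad\text{and}\qquad -2+i(\omega'-m'\Omega_H)/\kappa\,,
\end{equation}
where $\Omega_H$ and $\kappa$ are the angular velocity and surface gravity of the horizon. The second exponent has negative real part, so a smooth solution is purely ingoing. But on a subextremal Kerr background the Teukolsky equation has no nonzero separated solution with $\im\omega'\geq0$ and $\omega'\neq0$ that is ingoing at the horizon and outgoing at infinity (Refs.~\cite{Whiting,AMPW}; see Theorem 1.1 of Ref.~\cite{TdC}). This contradiction completes the proof.

In particular there is no superradiant instability, whatever the spin and the scale $m_v$ of the interaction.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generic gravitational perturbations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Generic initial data have $\delta T\neq0$ and excite waves that have no counterpart in GR. The mode analysis says nothing about them. We first describe these waves and then show that they do not destabilize the black hole.

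\subsection{Ingoing waves}\label{sec:ingoing}

Every solution of Eqs.~\eqref{eq:lin} can be obtained in three steps. One chooses $\varrho_0$ and $q$, which fix $\delta T$ through Eq.~\eqref{eq:Tsol}. One solves two independent linearized Einstein equations with this conserved source. Finally one enforces Eq.~\eqref{eq:mass} by adding $\Lie_\xi g$ to $h^{(g)}$ alone, which is always possible by Eqs.~\eqref{eq:gauge}. The vector $\xi$ is determined up to a solution of $\cM[\Lie_\xi g]=0$, namely
\begin{equation}
A=A_0\,,\qquad \bar B=\frac{\bar\zeta}{\zeta}\,\bar B_0+\frac{EA_0}{2\zeta}\,,\qquad
\chi=-\frac1{2r}\re\big[2\Sigma(E+\cot\theta)B+ia\sin\theta\,EA_0\big]\,.
\label{eq:relative}
\end{equation}
Here $A_0$ (real) and $B_0$ (complex) depend on $(v,\theta,\varphi)$. These solutions displace one geometry relative to the other, so they are not gauge transformations of the theory.

All departures from GR are thus encoded in the six real functions $\varrho_0,q,A_0,B_0$, each constant along the ingoing rays. A conserved first-order matter source leaves Eqs.~\eqref{eq:bianchi} unchanged, so it cannot generate $\delta T$.

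\subsection{Time evolution}\label{sec:time}

The surfaces of constant $t=v-r$ are spacelike for each dynamical metric and cross its future horizon. Let $t_*=v-\mathrm{L}(r)$ be the time function used in Ref.~\cite{Millet} for that metric. Up to constants, it equals $v$ near the horizon and the retarded time at large $r$. We denote by $|h|$ the size of the components of $h$ in the inertial coordinates of $\eta$. We prove the following.

\medskip
\emph{Let $(h^{(g)},h^{(f)})$ be a smooth solution of Eqs.~\eqref{eq:lin} for $t\geq0$, $r>r_0$. Suppose that both perturbations and their first time derivatives vanish at $t=0$ for $r>R$. Then, after a common gauge transformation, each perturbation $h$ satisfies, outside and on the horizon $r_+$ of its own metric,}
\begin{subequations}\label{eq:decay}
\begin{align}
|h|&=O(t^{-7})&&\text{as } t\to\infty\,,\ \text{uniformly for } r_+\le r\le r_1\,,\\
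|h|&=O\big([t_*(t_*+r)]^{-1+\epsilon}\big)&&\text{as } t_*\to\infty\,,\ \text{uniformly for } r\geq r_+\,,
\end{align}
\end{subequations}
\emph{for every $r_1$ and every $\epsilon>0$. If $f$ is fixed, no gauge transformation is needed.}
\medskip

No symmetry is assumed, and the data may contain the waves of Sec.~\ref{sec:ingoing}. Take $R>r_0$ and define the regions
\begin{equation}
D=\{t\geq0,\ v>R,\ r>r_0\}\,,\qquad U=\{t\geq0,\ r>R+2t\}\subset D\,.
\end{equation}
The ingoing ray labeled by $v$ meets $t=0$ at $r=v$. The tensor $\delta T$ is algebraic in the perturbations, so it vanishes there when $v>R$. Equation~\eqref{eq:Tsol} gives $q=0$ and then $\varrho_0=0$ for $v>R$. Hence
\begin{equation}
\delta T=0\quad\text{in } D\,,
\end{equation}
and Eqs.~\eqref{eq:vac} hold in $D$. The mass term has fallen into the black hole after a finite advanced time.

Next we show that the solution is pure gauge in $U$. A causal curve of a Kerr metric with $M>0$ is causal for $\eta$, and the Euclidean gradient of $r$ obeys $|\nabla r|^2=(r^2+a^2)/\Sigma\le2$. So $|dr/dt|<2$ along causal curves, and $U$ lies in the domain of dependence of $\{t=0,\,r>R\}$. In $U$, let $\xi_g$ solve
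\begin{equation}
\Box\,\xi_{g\,\nu}=\nabla^\mu\Big(h^{(g)}_{\mu\nu}-\tfrac12g_{\mu\nu}h^{(g)\alpha}{}_\alpha\Big)
\end{equation}
with zero Cauchy data. The source vanishes at $t=0$, so $\partial_t^2\xi_g$ vanishes there too. Then $h^{(g)}-\Lie_{\xi_g}g$ is a vacuum perturbation in Lorenz gauge with zero Cauchy data, and it vanishes in $U$. In the same way $h^{(f)}=\Lie_{\xi_f}\hat f$ in $U$, with $\xi_f=0$ at $t=0$.

Now define $\xi$ for all $t\geq0$ by solving $\cM[\Lie_\xi g]=\cM[h^{(g)}]$ with $A=B=0$ at $t=0$. By Eqs.~\eqref{eq:same} and~\eqref{eq:vac}, the fields $\xi$, $\xi_g$ and $\xi_f$ solve the same system~\eqref{eq:gauge} in $U$ with the same initial values. An ingoing ray followed to the past from a point of $U$ stays in $U$, so the three fields agree there. After the common gauge transformation $\xi$, both perturbations vanish in $U$. If $f$ is fixed, then $\cM[\Lie_{\xi_g}g]=0$, and the same argument gives $\xi_g=0$ in $U$.

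Let $\cF$ be the space of smooth fields on $D$ that vanish on $U$. Every ingoing ray of $D$ starts with a segment in $U$, so $\cF$ is admissible. By Sec.~\ref{sec:red}, the solution has the form~\eqref{eq:hertz} throughout $D$, with potentials that solve the Teukolsky equations and vanish on $U$.

We now use Theorems 1.1 and 1.2 of Millet~\cite{Millet}. They concern solutions of $\cO_s\psi=0$ on a subextremal Kerr background, with data on a spacelike surface that crosses the future horizon and has constant Boyer-Lindquist time at large $r$. For $s=\pm2$ and smooth data that vanish at large $r$, they give
\begin{equation}
\psi=O(t^{-7})\ \text{ for } r_+\le r\le r_1\,,\qquad
\psi=O\Big(t_*^{-1+\epsilon}\,\frac{r^{s+2+\epsilon}}{(t_*+r)^{s+3}}\Big)\ \text{ for } r\geq r_+\,.
\label{eq:millet}
\end{equation}
A sufficiently late translate of this surface lies in $D$. Its distant part lies in $U$, because $t$ grows only logarithmically with $r$ along it. Hence Eq.~\eqref{eq:millet} applies to every solution of the Teukolsky equation in $\cF$, and every such solution obeys the bounds~\eqref{eq:decay}. In Appendix~\ref{app:der} we deduce the same bounds for the derivatives of $\Psi$ that enter $\cH\Psi$. The coefficients of $\cH$ are bounded for $r\geq r_+$, so Eqs.~\eqref{eq:decay} follow.

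\subsection{Variations of the black-hole parameters}\label{sec:param}

Compactly supported data do not change the asymptotic charges. To change them, consider the ten-parameter family of Kerr metrics in Kerr-Schild form over the fixed metric $\eta$, labeled by mass, spin vector, position and velocity. A first-order variation within this family has the form $h_{\mu\nu}=\ell_{(\mu}w_{\nu)}$ for some one-form $w$. It solves the vacuum equations, and $\cM[h]=0$ by Eq.~\eqref{eq:kernel}.

The parameters of $g$ and $\hat f$ can therefore be varied independently, which gives a twenty-dimensional space of solutions of Eqs.~\eqref{eq:lin}. By linearity, a perturbation whose data agree with one of these solutions at large $r$ converges to it at the rates~\eqref{eq:decay}.

Not all of these solutions are bounded. Take $h^{(f)}=0$ and $h^{(g)}=\Lie_\xi g$, where $\xi=t\partial_z+z\partial_t$ is the boost of $\eta$ along the axis $z=r\cos\theta$. The data are asymptotically flat, with $h^{(g)}=O(1/r)$ and $\partial_th^{(g)}=O(1/r^2)$. The Kretschmann scalar of the Kerr metric is $K=48M^2\re\zeta^{-6}$. The scalar $I=K[g]/M_g^2-K[\hat f]/M_f^2$ thus vanishes on the background, and its perturbation is gauge invariant. For the boost,
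\begin{equation}
\delta I=48\,t\,\partial_z\re\zeta^{-6}\,.
\end{equation}
This linear growth describes the two black holes moving apart. It shows that in bigravity neither decay nor boundedness can hold for all asymptotically flat data.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion and discussion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have proved that the nonbidiagonal Kerr black hole of massive (bi)gravity is mode stable at every subextremal spin, that its QNMs are those of Kerr black holes in GR, and that its localized perturbations decay. The mechanism is the same in the frequency and time domains. The linearized mass term depends on only four components of $h^{(f)}-h^{(g)}$, and the Bianchi identity transports them into the black hole. Where they vanish, the coupling between the two metrics reduces to a condition on their relative gauge, and this condition is met by the radiation gauge of Kerr perturbation theory.

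Constraints on the graviton mass from black-hole superradiance, such as those of Ref.~\cite{BCP}, therefore do not apply to this branch. At linear order its ringdown frequencies cannot distinguish it from GR either.

Our results are linear. They do not cover extremal black holes, a nonzero cosmological constant, or nonbidiagonal backgrounds other than Eq.~\eqref{eq:bg}. Nor do they settle the questions of ghosts and strong coupling raised in Ref.~\cite{BBP}. The six free functions of Sec.~\ref{sec:ingoing} carry as much data as three degrees of freedom, which is the difference between bigravity and two copies of GR, but we have not carried out a Hamiltonian analysis. The relative boost of Sec.~\ref{sec:param} eventually leaves the linear regime, and is a natural first case for a nonlinear study.

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Teukolsky equation and Hertz potentials}\label{app:teuk}
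%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In ingoing coordinates, acting on $\Delta^s$ times the master variable of Ref.~\cite{Teukolsky}, the Teukolsky operator is
\begin{align}
\cO_s&=\Delta\,\partial_r^2+\big[2(r^2+a^2)\partial_v+2a\,\partial_\varphi+2(1-s)(r-M)\big]\partial_r+2(1-2s)\,r\,\partial_v+\cA_s\,,\\
\cA_s&=\triangle_s+a^2\sin^2\theta\,\partial_v^2+2a\,\partial_v\partial_\varphi-2isa\cos\theta\,\partial_v\,,\label{eq:ang}\\
\triangle_s&=\frac1{\sin\theta}\partial_\theta\sin\theta\,\partial_\theta+\frac{(\partial_\varphi+is\cos\theta)^2}{\sin^2\theta}-s\,.
\end{align}
Up to an overall sign this is the operator of Ref.~\cite{Millet}. Its coefficients are at most quadratic in $r$, and $\overline{\cA_2}=\cA_{-2}-4$. The Leibniz rule then gives the radial Teukolsky-Starobinsky identity~\cite{TP} in the form
\begin{equation}
\partial_r^4\,\overline{\cO_2\Psi}=\cO_{-2}\,\partial_r^4\bar\Psi\,.
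\label{eq:TS}
\end{equation}

We use the image of the Kinnersley tetrad under the isometry that reverses the Boyer-Lindquist time and azimuth. It contains $\ell$ and $m=\bar E/(\sqrt2\,\zeta)$, and it has the Kinnersley spin coefficients~\cite{Teukolsky}. Those we need are $\varepsilon=0$ and
\begin{equation}
\rho=-\frac1{\bar\zeta}\,,\qquad \beta=\frac{\cot\theta}{2\sqrt2\,\zeta}\,,\qquad
\pi=\frac{ia\sin\theta}{\sqrt2\,\bar\zeta^2}\,,\qquad \tau=-\frac{ia\sin\theta}{\sqrt2\,\Sigma}\,,\qquad \alpha=\pi-\bar\beta\,.
\end{equation}
Teukolsky's derivation is an operator identity $\mathcal S\cE=\mathcal P\mathcal W$. Here $\mathcal W$ maps $h$ to the Weyl scalar $\delta C_{\ell m\ell m}$, $\mathcal P$ is the wave operator for that scalar, and $\mathcal S$ builds its source. Wald~\cite{Wald} observed that, since $\cE$ is self-adjoint, $\cE\mathcal S^\dagger=\mathcal W^\dagger\mathcal P^\dagger$. In the Kinnersley tetrad $\Sigma\,\mathcal P^\dagger$ is a constant multiple of the $s=-2$ master operator, which the isometry above maps to $\cO_2$. This is Eq.~\eqref{eq:wald}, with $\cH=\mathcal S^\dagger$ and with $\cU$ a nonzero constant multiple of $\mathcal W^\dagger$.

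Explicitly, with $\delta=m^\mu\partial_\mu$,
\begin{align}
(\cH\Psi)_{\mu\nu}={}&-\ell_\mu\ell_\nu\,(\delta+\bar\alpha+3\beta-\tau)(\delta+4\beta+3\tau)\Psi-m_\mu m_\nu\,(\partial_r-\rho)(\partial_r+3\rho)\Psi\nonumber\\
&+\ell_{(\mu}m_{\nu)}\big[(\partial_r+\bar\rho-\rho)(\delta+4\beta+3\tau)+(\delta-\bar\alpha+3\beta-\bar\pi-\tau)(\partial_r+3\rho)\big]\Psi\,.
\end{align}
This operator does not contain $M$. Its $\cot\theta$ terms combine with $\delta$ into spin-weighted derivatives on the sphere.

The operator $\mathcal W$ involves only $h_{\ell\ell}$, $h_{\ell m}$ and $h_{mm}$, and acts on $h_{mm}$ as a constant multiple of $(\partial_r-\bar\rho)^2$~\cite{Wald,GHZ}. The adjoint of $\partial_r$ is $-(\partial_r-\rho-\bar\rho)$. Hence $\cU\psi$ has the same three tensor structures as $\cH\Psi$, and its $m_\mu m_\nu$ coefficient is a constant multiple of $(\partial_r-\rho)^2\psi$. Equations~\eqref{eq:EE} follow from $m_\mu E^\mu=\sqrt2\,\bar\zeta$ and $\partial_r+n\rho=\bar\zeta^{\,n}\partial_r\,\bar\zeta^{-n}$.

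%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Radial components of the linearized Ricci tensor}\label{app:ricci}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here we derive Eqs.~\eqref{eq:hier}. Closely related transport equations appear in Ref.~\cite{GHZ}. A prime denotes $\partial_r$, and $\cM[h]=0$ throughout.

To first order, the vector dual to $\sigma$ in the metric $g+h$ is the null vector $k=(1-h_{\ell v})\ell$. It is affinely geodesic because $d\sigma(\ell,\cdot)=0$. The volume element is $(1+h_{\ell v})\Sigma\sin\theta$, so the expansion of $k$ is $\vartheta=(1-h_{\ell v})\,2r/\Sigma$. Its twist $y/\Sigma$ is unchanged, since $d\sigma$ and $g_{E\bar E}$ are. The square of its shear is of second order. The Raychaudhuri equation gives
\begin{equation}
\delta R_{\ell\ell}=-k(\vartheta)-\frac{\vartheta^2}2+\frac{2y^2}{\Sigma^2}=\frac{2r}{\Sigma}\,h_{\ell v}'+\frac{4y^2}{\Sigma^2}\,h_{\ell v}\,,
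\end{equation}
which is Eq.~\eqref{eq:h1}.

Now suppose that $h_{\ell v}=h_{EE}=0$, and let $e=\frac12(d\theta-i\sin\theta\,d\varphi)$. The perturbed metric, which we call $\tilde g$, and its inverse are
\begin{equation}
\tilde g=2\sigma\,(dr+We+\bar W\bar e+H\sigma)+\Sigma\,d\Omega^2\,,\qquad
\tilde g^{-1}=2\ell\,(\partial_v-H\ell)+\Sigma^{-1}V\bar V\,.
\end{equation}
Products are symmetrized, and
\begin{equation}
W=-ia\sin\theta+h_{vE}\,,\qquad 2H=g_{vv}+h_{vv}\,,\qquad V=E-W\ell\,.
\end{equation}
The volume element and $\dv\ell$ are unperturbed. Put $S=\Lie_\ell\tilde g$, $F=d\sigma=4iy\,e\wedge\bar e$ and $J^\mu=\nabla_\nu F^{\mu\nu}$. Since $2\nabla_\mu\ell_\nu=S_{\mu\nu}+F_{\mu\nu}$, the Ricci identity gives, for any vector field $Y$,
\begin{equation}
2R(\ell,Y)=\dv(S\cdot Y)-\tfrac12S^{\mu\nu}(\Lie_Y\tilde g)_{\mu\nu}+\tilde g(Y,J)-2Y(\dv\ell)\,.
\label{eq:ricci}
\end{equation}
With upper indices $S=-\partial_r\tilde g^{-1}$ and $F=\phi\,(\bar V\otimes V-V\otimes\bar V)$, where $\phi=iy/\Sigma^2$. Therefore
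\begin{align}
S&=2H'\ell\ell+\Sigma^{-1}\big(W'\ell\bar V+\bar W'\ell V\big)+2r\Sigma^{-2}V\bar V\,,\\
J&=\bar V\dv(\phi V)-V\dv(\phi\bar V)+\phi\,[V,\bar V]\,.
\end{align}

Take $Y=E$ and write $w=h_{vE}$. We have $S\cdot E=W'\ell+2rV/\Sigma$. From Eq.~\eqref{eq:comm}, the $\ell\ell$ and $\ell V$ components of $\Lie_E\tilde g$ vanish, the $\ell\bar V$ component is $4iy$, and the $V\bar V$ component is the unperturbed quantity $2(E+\cot\theta)\Sigma$. Also $\tilde g(E,[V,\bar V])=-2\Sigma\cot\theta-4iyW$. The variations of the first three terms of Eq.~\eqref{eq:ricci} are thus
\begin{equation}
w''-\frac{2w}{\Sigma}\,,\qquad -\frac{2iy}{\Sigma}\,w'\,,\qquad -2iy\Big(\frac w\Sigma\Big)'+\frac{4y^2}{\Sigma^2}\,w\,.
\end{equation}
Their sum is
\begin{equation}
2\,\delta R_{\ell E}=w''-\frac{4iy}{\Sigma}\,w'-\frac{2}{\zeta^2}\,w\,,
\end{equation}
which factorizes as in Eq.~\eqref{eq:h2}.

Finally let $w=0$ and $Y=\partial_v$. Then $S\cdot\partial_v=2H'\ell$. The tensor $\Lie_{\partial_v}\tilde g$ is proportional to $\sigma^2$, and its contraction with $S$ vanishes. The vector $J$ is unperturbed, with $\sigma(J)=4y^2/\Sigma^2$. Hence
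\begin{equation}
2\,\delta R_{\ell v}=\frac1\Sigma\,(\Sigma h_{vv}')'+\frac{4y^2}{\Sigma^2}\,h_{vv}\,,
\end{equation}
which factorizes as in Eq.~\eqref{eq:h3}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Decay of the derivatives of the Hertz potential}\label{app:der}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\cF$ be the space of Sec.~\ref{sec:time}, and let $\mathcal B$ denote either of the two rates in Eqs.~\eqref{eq:decay}. Let $\mathcal X_s$ be the set of solutions of $\cO_s\psi=0$ in $\cF$, for $s=\pm2$. By Eq.~\eqref{eq:millet}, every element of $\mathcal X_s$ is $O(\mathcal B)$.

The operators $\partial_v$, $\partial_\varphi$ and $\cA_s$ commute with $\cO_s$, so they map $\mathcal X_s$ to itself. By Eq.~\eqref{eq:ang}, $\triangle_s\psi$ is then a combination of elements of $\mathcal X_s$ with smooth angular coefficients. Suppose that all elements of $\mathcal X_s$ are $O(\mathcal B)$ in the Sobolev norm $H^{2n}(S^2)$. The elliptic estimate for $\triangle_s$ shows that the same is true in $H^{2n+2}(S^2)$. By induction and Sobolev embedding, all their derivatives in $v$ and in the angles are $O(\mathcal B)$ pointwise.

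We have $\Psi\in\mathcal X_2$, and Eq.~\eqref{eq:TS} gives $\partial_r^4\bar\Psi\in\mathcal X_{-2}$. So if $u$ is any derivative of $\Psi$ in $v$ and in the angles, both $u$ and $\partial_r^4u$ are $O(\mathcal B)$. On the interval $[r,r+M]$ of an ingoing ray we use the interpolation inequality
\begin{equation}
\sup|\partial_r^ju|\le c_M\big(\sup|u|+\sup|\partial_r^4u|\big)\,,\qquad j=1,2,3\,.
\end{equation}
At late times $\mathcal B$ varies by a bounded factor on such an interval. Hence $\partial_r^ju=O(\mathcal B)$ for $j\le4$, up to and including the horizon. This covers every derivative that appears in $\cH\Psi$.

\end{document}
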